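\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\let\nleq=\nleqslant
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Hot}{\operatorname{Hot}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\st}[1]{\mathsf{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[Epimorphism surjectivity is complete coanalytic]{Epimorphism surjectivity in varieties of Heyting algebras is complete coanalytic}
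\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, Heyting algebra, Esakia space, intermediate logic, Beth definability, coanalytic set}
\subjclass[2020]{03B55, 06D20, 18A20, 03D35, 03E15}

\begin{abstract}
We determine the exact complexity of epimorphism surjectivity for varieties of Heyting algebras or, equivalently, of the infinite Beth property for intermediate logics. For finitely based varieties the property is $\Pi^1_1$-complete, so it lies outside the arithmetical and hyperarithmetical hierarchies. In the space of all varieties it is complete coanalytic, already among the subvarieties of one locally finite variety of width three. Hence no countable combination of equations and excluded algebras characterizes it. Width three is optimal: we classify the varieties of width at most two with surjective epimorphisms, and there the property is open, hereditary and decidable.
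\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a variety of algebras. A homomorphism $f\colon\A\to\B$ in $\K$ is an \emph{epimorphism} when every homomorphism from $\B$ into a member of $\K$ is determined by its values on $f[A]$. If this happens only for surjective $f$, then $\K$ has the \emph{epimorphism surjectivity (ES) property}.

For Heyting algebras this is a statement about definability. The variety of an intermediate logic has the ES property exactly when the logic has the \emph{infinite Beth property}, which asks that every set of variables defined implicitly from other variables be defined from them explicitly \cite{BH}. The two neighbours of this property are completely understood. The weaker one, in which finitely many variables are being defined, holds in every intermediate logic by a theorem of Kreisel \cite{Kre}. The stronger one, the projective Beth property, holds in only finitely many, and Maksimova showed that it can be decided from a finite axiomatization \cite{Mak00,Mak01}.

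The ES property itself has resisted classification. It holds in every variety of bounded depth, and it fails in some locally finite variety \cite{BMR}. Moraschini and Wannenburg \cite{MW} found a continuum of failures, and refuted the property for the variety of all algebras of width at most $n$, for each $n\geq2$. They also characterized it inside the Kuznetsov--Ger\v{c}iu variety $\mathsf{KG}$, which has width two: a subvariety of $\mathsf{KG}$ has the ES property if and only if, for some $n$, it omits an explicit finite list of finite algebras depending on $n$ \cite[Thm.~9.4]{MW}. This leaves the main question open. Is there a description of this kind, or of any comparable kind, for all varieties of Heyting algebras?

We prove that there is none, and we locate the width at which such descriptions cease to exist. As in \cite{ABT}, identify a variety with its set of valid equations, so that varieties become points of a Cantor space. Our results are as follows.
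\begin{enumerate}[\normalfont(1)]
\item The problem of whether a finite set of equations defines a variety of Heyting algebras with the ES property is $\Pi^1_1$-complete (Theorem~\ref{T:fb}).
\item There is a locally finite variety of width three whose subvarieties with the ES property form a complete coanalytic set, hence a set that is not Borel (Theorem~\ref{T:three}).
\item A variety of width at most two has the ES property if and only if, for some $n$, it omits the finitely many algebras associated with the \emph{towers} of height $n$ (Theorem~\ref{T:two}). Here the property is open, decidable and inherited by subvarieties.
\end{enumerate}
Thus a property lying between a trivial one and a decidable one is as complicated as its definition permits. For a fixed algebra $\A$ and equation $\varepsilon$, the conditions ``$\A\in\K$'' and ``$\K$ satisfies $\varepsilon$'' are closed. So (2) rules out every criterion built from such conditions by negations and countable conjunctions and disjunctions, effective or not.

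Our starting point is an observation from \cite{MW}: on certain infinite sums, a disagreement between two morphisms is forced to travel upwards for ever. We show that one additional chain suffices to absorb such a disagreement. We then place obstacles that the disagreement cannot pass, and prescribe the permitted distances between obstacles. The ES property fails precisely when infinitely many obstacles can occur at finite distances from each other. This is a recurrence condition, a familiar source of high undecidability \cite{Har}. The particular complete set that we use comes from \cite{MZ}. To obtain finite bases, we adapt the standard simulation of register machines on Rieger--Nishimura ladders (see \cite[Chs.~16, 17]{CZ}). The main work is to prove that, when recurrence is impossible, \emph{no} member of the variety has a proper epic subalgebra.

\section{Esakia duality}

We assume Esakia duality \cite{Esa} and fix notation. The Heyting algebra of all upsets of a poset $P$ is $\Up(P)$. We write $x\parallel y$ when $x$ and $y$ are incomparable. A poset is \emph{rooted} if it has a least element, and a \emph{node} is a point comparable with all points. A map $f$ between posets is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$. In that case $f^{-1}$ commutes with $\dn$ and is a homomorphism between the algebras of upsets.

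The algebra of clopen upsets of an Esakia space $X$ is $X^*$, and $\K_*$ is the class of spaces $X$ with $X^*\in\K$. Finite posets carry the discrete topology. Homomorphisms correspond to \emph{Esakia morphisms}, that is, to continuous p-morphisms. The class $\K_*$ is closed under closed upsets and under images of Esakia morphisms. In an Esakia space, $\up x$ and $\dn x$ are closed, every point lies below a maximal point, and whenever $x\nleq y$ some clopen upset contains $x$ and omits $y$. A variety has \emph{width at most $n$} if no rooted member of $\K_*$ contains an antichain of $n+1$ points.

A subalgebra $\A$ of $X^*$ determines the \emph{correct partition} $R$ of $X$ that relates two points when they belong to the same members of $\A$. Correct partitions are exactly the kernels of Esakia morphisms, and $\A$ is proper if and only if $R$ is not the identity. A correct partition is closed in $X^2$, has convex classes, and satisfies
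\begin{equation}\label{E:back}
\text{if }x\mathrel{R}x'\text{ and }x\leq y,\text{ then }y\mathrel{R}y'\text{ for some }y'\geq x'.
\end{equation}

In a finite poset, $(x,y)$ is an \emph{$\alpha$-pair} if $y$ is the only upper cover of $x$. It is a \emph{$\beta$-pair} if $x\neq y$ and $\up x\sm\{x\}=\up y\sm\{y\}$. Identifying the points of such a pair is a p-morphism, called a \emph{reduction}. An $\alpha$-reduction amounts to deleting $x$. A \emph{finite quotient} of $X$ is an Esakia morphism from $X$ onto a finite poset.

\begin{Lemma}\label{L:standard}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item Let $X^*$ be locally finite. Any two finite quotients of $X$ factor through a third. Given finitely many points and clopen upsets, some finite quotient is an order embedding on these points and has these upsets among its preimages.
\item Every surjective p-morphism between finite posets is, up to isomorphism, a composite of reductions.
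\item If $P$ is finite and $U_1,\dots,U_m$ generate $\Up(P)$, then every $\alpha$-pair and every $\beta$-pair is separated by some $U_i$.
\item The dual of an infinite finitely generated Heyting algebra has arbitrarily large finite principal upsets.
\end{enumerate}
\end{Lemma}

Item (i) is the dual of the fact that $X^*$ is the directed union of its finite subalgebras. Item (ii) is due to de Jongh and Troelstra \cite{dJT}. For (ii)--(iv) see \cite[Sec.~3.1]{Bez}.

\section{Epimorphism surjectivity}

A subalgebra $\A$ of $\B\in\K$ is \emph{$\K$-epic} if its inclusion is an epimorphism in $\K$. So the ES property says that there are no proper $\K$-epic subalgebras. Let $R$ be a correct partition of $X\in\K_*$. An \emph{$R$-pair} on $Y$ consists of Esakia morphisms $g,h\colon Y\to X$ with $g(y)\mathrel{R}h(y)$ for all $y$. The subalgebra corresponding to $R$ is $\K$-epic if and only if $g=h$ for every $R$-pair on a member of $\K_*$. We then call $R$ itself \emph{$\K$-epic}. This passes to the restriction of $R$ to any closed upset.

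A point is \emph{glued} if its $R$-class is not a singleton. By \eqref{E:back}, related points lie below the same unglued points. It is convenient to use a symbol $\infty$ with $\up\infty=\emptyset$, $\dn\infty=X$ and $x<\infty$ for all $x\in X$.

\begin{Lemma}\label{L:rigid}
Let $R$ be $\K$-epic on $X\in\K_*$, and let $x,x'$ be distinct related points.
\begin{enumerate}[\normalfont(i)]
\item If $x<x'$, then some point of $\up x$ is incomparable with $x'$.
\item $\up x\sm\{x\}\neq\up x'\sm\{x'\}$.
\item Let $s$ be a node of $X$ or $\infty$, and let $x<s$. Then $x'<s$, and there are two distinct related points $v,v'$ with $x\leq v,v'<s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Otherwise $\up x$ is the union of the closed sets $[x,x']$ and $\up x'$. The map collapsing the first to $x'$ and fixing the second is an Esakia morphism. By convexity it forms an $R$-pair with the inclusion of $\up x$, from which it differs.

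(ii) Otherwise $\up x'\sm\{x'\}=\up x\cap\up x'$ is closed. The map on $\up x'$ that fixes this set and sends $x'$ to $x$ gives the same contradiction.

(iii) By (i) and convexity, no point strictly below $s$ is related to a point of $\up s$. In particular $x'<s$. Suppose that there are no $v,v'$ as required, so that $R$ is the identity on $I=\up x\cap\dn s$. By \eqref{E:back}, each $v\in\up x'\cap\dn s$ is related to a unique point $g(v)\in I$. The map $g$ has a closed graph, so it is continuous. Extend it by the identity on $\up s$. Applying \eqref{E:back} in both directions shows that $g\colon\up x'\to\up x$ is an Esakia morphism. It forms an $R$-pair with the inclusion, although $g(x')=x$.
\end{proof}

Taking $s=\infty$, we see that $R$ is not the identity on $\up x$ when $x$ is glued. So a variety without the ES property has a \emph{rooted} space with an epic partition other than the identity. This is a special case of \cite[Thm.~6.8]{Cam}. The next remark lets us disregard topology when we construct pairs of morphisms.

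\begin{Lemma}\label{L:kripke}
Let $R$ be $\K$-epic on $X\in\K_*$. Let $g,h$ be distinct p-morphisms from a poset $Y$ to $X$, with $g(y)\mathrel{R}h(y)$ for all $y$. Then the subalgebra of $\Up(Y)$ generated by the sets $g^{-1}[U]$ and $h^{-1}[U]$, for $U\in X^*$, is not in $\K$.
\end{Lemma}

\begin{proof}
The maps $g^{-1}$ and $h^{-1}$ are distinct homomorphisms from $X^*$ to this algebra, and they agree on the subalgebra corresponding to $R$.
\end{proof}

We turn to the upper bound on complexity. For descriptive set theory and the analytical hierarchy we refer to \cite{Kec,Rog}. The reduction to countable algebras below is known, see \cite{MRW}.

\begin{Lemma}\label{L:upper}
The varieties of Heyting algebras with the ES property form a coanalytic set. The finite sets of equations defining such varieties form a $\Pi^1_1$ set.
\end{Lemma}

\begin{proof}
Given $\A\leq\B\in\K$, take constants $b$ and $b'$ for each $b\in B$. Then $\A$ is $\K$-epic if and only if every equation $b\approx b'$ is derivable from the equations of $\K$, the two copies of the operation tables of $\B$, and the equations $a\approx a'$ for $a\in A$. Derivations are finite. So if $\A$ is proper and epic, we may start from an element of $B\sm A$ and close off countably many times, obtaining a countable subalgebra $\B_0$ in which $A\cap B_0$ is proper and epic. For algebras on subsets of $\omega$, the statement that $\B\in\K$ and $\A$ is a proper $\K$-epic subalgebra is arithmetical in $\A$, $\B$ and the equational theory of $\K$.
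\end{proof}

A set $H$ of positive integers is a \emph{$\Delta$-set} if it contains all positive differences of elements of some infinite subset of $\omega$. The following reduction is essentially that of Mazurkiewicz and \.Zeberski \cite{MZ}. We include a proof because we need its effectiveness.

\begin{Lemma}\label{L:delta}
There is a computable, hence continuous, map $\Theta\mapsto H_\Theta$ from trees on $\omega$ to sets of positive integers such that $\Theta$ has an infinite branch if and only if $H_\Theta$ is a $\Delta$-set.
\end{Lemma}

\begin{proof}
Fix a computable bijection $c\colon\omega^{<\omega}\to\omega$ that increases along extensions. Put $a_\sigma=4^{c(\sigma)}$ and $H_\Theta=\{a_\tau-a_\sigma:\sigma\subsetneq\tau\in\Theta\}$. Membership in $H_\Theta$ is decided by at most one query to $\Theta$, and a branch clearly makes $H_\Theta$ a $\Delta$-set.

Conversely, let $e_0<e_1<\cdots$ have all their positive differences in $H_\Theta$. For $j>0$ write $e_j-e_0=a_{\tau_j}-a_{\sigma_j}$ with $\sigma_j\subsetneq\tau_j\in\Theta$. Passing to a subsequence, assume that the $\tau_j$ are distinct. For $0<j<l$ we have $e_l-e_j=a_\tau-a_\sigma$ with $\sigma\subsetneq\tau$, whence
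\[
a_{\tau_l}+a_{\sigma_j}+a_\sigma=a_{\sigma_l}+a_{\tau_j}+a_\tau .
\]
By uniqueness of expansions in base $4$, the two sides have the same summands. This forces $\tau_j=\sigma$ and $\tau_l=\tau$. So the $\tau_j$ lie along an infinite branch.
\end{proof}

\section{Sums and towers}

The \emph{sum} $P+Q$ of two posets puts $Q$ above $P$. The \emph{components} of a poset are the connected components of its incomparability graph. They are linearly ordered, and the poset is their sum. We write $\one$ for a point, $\DD$ for a two-element antichain, and $\EE$ for the disjoint union of a point and a two-element chain. The poset $\NN$ has four points, with strict comparabilities $a_1<b_2$, $a_2<b_1$ and $a_2<b_2$. Each of $\DD,\EE,\NN$ has one component, two minimal points and two maximal points.

A poset $P$ is \emph{$r$-layered} if it has upsets $\emptyset=U_0\subseteq\dots\subseteq U_r=P$ such that every $U_j\sm U_{j-1}$ is a chain, possibly empty.

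\begin{Lemma}\label{L:size}
Let $P$ be a finite poset with an upset that is a sum of $r$-layered posets and whose complement is a chain. If $\Up(P)$ is $m$-generated, then $|P|$ is bounded by a computable function of $m$ and $r$.
\end{Lemma}

\begin{proof}
Fix $m$ generators, and let the upset be $P_1+\dots+P_k$, with nonempty summands. Each generator splits $P_j\cup P_{j+1}$ for at most two values of $j$. On the other hand, $P_j\cup P_{j+1}$ contains an $\alpha$-pair or a $\beta$-pair. Indeed, either $P_{j+1}$ has two maximal points, or it has a greatest point $y$, which is then the only cover of any maximal point of $(P_j\cup P_{j+1})\sm\{y\}$. By Lemma~\ref{L:standard}(iii), $k\leq2m+1$. So $P$ is $((2m+1)r+1)$-layered.

Now let $U\subseteq U'$ be upsets such that $U'\sm U$ is a chain. Two consecutive points of this chain form an $\alpha$-pair if they lie below the same points of $U$. Hence every step along the chain changes either $\up x\cap U$ or the set of generators containing $x$. It follows that $|U'\sm U|\leq|U|+m+1$, and the bound is obtained by iteration.
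\end{proof}

A \emph{tower} is a poset partitioned into a finite or infinite sequence of two-element antichains $L_0,L_1,\dots$, its \emph{levels}, subject to the following condition. For $i<j$, every point of $L_i$ is below every point of $L_j$, except that for each $i$ there may be one incomparable pair in $L_i\times L_{i+1}$. If there is such a pair, we call $L_i$ \emph{skew}. The \emph{height} is the number of levels. For example, every finite sum of copies of $\DD$ and $\NN$ is a tower, as is every such sum of type $\omega$.

\begin{Lemma}\label{L:onto}
Every finite nonempty poset without nodes and without three-element antichains has a p-morphism onto a tower.
\end{Lemma}

\begin{proof}
By induction on size, it suffices to show that such a poset $P$ is a tower if all its $\alpha$-reductions have nodes. Let $M_0$ be the set of maximal points of $P$, and $M_{j+1}$ that of $P\sm(M_0\cup\dots\cup M_j)$. Call a point of $M_j$ \emph{full} if it is below all of $M_0\cup\dots\cup M_{j-1}$. We prove by induction that each nonempty $M_j$ has two points, that one of them is full, and that for $j>0$ each of them is below a full point of $M_{j-1}$. This makes $P$ a tower. Note that a point of $M_j$ which is not full, but lies below a full point of $M_{j-1}$, has only one upper cover.

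The claim for $M_0$ holds because $P$ has no greatest point. Assume it up to $j$, and suppose that $W=P\sm(M_0\cup\dots\cup M_j)$ is nonempty.

Suppose that $w\in M_{j+1}$ is below no full point of $M_j$. Then $M_j=\{s,t\}$, where $s$ is full, $t$ is not, $w<t$ and $w\parallel s$. Deleting $t$ is an $\alpha$-reduction. Consider any $z\parallel t$. If $z\in M_i$ with $i<j$, then $z$ is incomparable with the other point of $M_i$. If $z=s$ or $z\in W$, then $z\parallel w$. So the deletion creates no node, a contradiction.

Next suppose that no point of $M_{j+1}$ is full. Then deleting any $w\in M_{j+1}$ is an $\alpha$-reduction, so some point $w^\circ$ is incomparable with $w$ and with nothing else. This point lies in $W$. It is not in $M_{j+1}$, since each point of $M_{j+1}$ is incomparable with a point of $M_j$. Hence $M_{j+1}=\{v,w\}$ with $w^\circ<v$, and likewise $v^\circ<w$. The points $v^\circ$ and $w^\circ$ are comparable, so $w^\circ<w$ or $v^\circ<v$, which is absurd.

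Thus $M_{j+1}$ has a full point. It has a second point, as otherwise the full point would be a node.
\end{proof}

Let $T$ be an infinite tower. Adding a greatest point $\top$, as the point at infinity of the discrete space $T$, gives an Esakia space $T^\top$. Its algebra is the increasing union of the algebras $\Up(T_n+\one)$, where $T_n$ consists of the first $n$ levels.

In each level $L_j$ that is not skew, select a point $e_j$. If $L_{j-1}$ is skew, select the point that is incomparable with a point of $L_{j-1}$; otherwise the choice is free. Define a \emph{rank} by $\rho(e_j)=j+1$, $\rho(x)=j$ for the unselected points $x\in L_j$, and $\rho(\top)=\omega$. Every point of $L_j$ is below a point of $L_{j+1}$ of rank $j+1$. So $\rho$ is an Esakia morphism onto the chain $\omega+1$. Its kernel $R_T$ is a correct partition other than the identity. For sums of $\DD$ and $\NN$, this partition and the following argument appear in \cite[Thm.~6.5, Lem.~9.3]{MW}.

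\begin{Lemma}\label{L:propagate}
Let $g,h\colon Y\to T^\top$ be an $R_T$-pair with $g(y)\neq h(y)$.
\begin{enumerate}[\normalfont(i)]
\item The maps $g$ and $h$ differ at points of $\up y$ whose images lie in arbitrarily high levels.
\item If $T$ has infinitely many skew levels, then $\up y$ contains a three-element antichain.
\end{enumerate}
\end{Lemma}

\begin{proof}
Say that $z\in Y$ \emph{splits} $L_j$ if we can write $L_j=\{u,v\}$ with $\rho(v)=j$, in such a way that one of $g(z),h(z)$ is a point of $L_{j-1}$ below both $u$ and $v$, while the other lies in $\dn v\sm\dn u$. Suppose that $g(z)$ and $h(z)$ are distinct and have rank $j$. If one of them is $e_{j-1}$, then $z$ splits $L_j$. Otherwise they make up the skew level $L_j$, and $z$ splits $L_{j+1}$. In particular, $y$ splits some level.

Let $z$ split $L_j=\{u,v\}$, say with $g(z)<u,v$. Choose $z_u,z_v\geq z$ with $g(z_u)=u$ and $g(z_v)=v$. Then $h(z_u)\neq u$. If $L_j$ is not skew, then $u=e_j$, so $z_u$ splits $L_{j+1}$. If $L_j$ is skew, then $h(z_u)=h(z_v)=v$, because $v$ is the only point of rank $j$ in $\up h(z)$. Again $z_u$ splits $L_{j+1}$. Hence all sufficiently high levels are split by points of $\up y$, and (i) follows.

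For (ii), take $z$ as above with $L_j$ skew and entirely above $h(y)$. Choose $w\geq y$ with $h(w)=u$. We may assume that $g(w)\in L_j$: if $g(w)=e_{j-1}$, we move up to a point with $g$-image $u$, and its $h$-image is still $u$. Now $(g,h)$ sends $z_u,z_v,w$ to three distinct points of the antichain $L_j\times L_j$.
\end{proof}

\section{Varieties of width two}

\begin{Theorem}\label{T:two}
For a variety $\K$ of Heyting algebras of width at most two, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\K$ has the ES property.
\item There is no infinite tower $T$ with $T^\top\in\K_*$.
\item For some $n\geq1$, there is no tower $T$ of height $n$ with $T+\one\in\K_*$.
\end{enumerate}
When these conditions hold, $\K$ is locally finite.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Assume (i). By Lemma~\ref{L:propagate}(ii), $\K_*$ contains no $T^\top$ in which $T$ has infinitely many skew levels, since $R_T$ would be $\K$-epic. Suppose that $T^\top\in\K_*$ nonetheless. Passing to an upset, we may assume that no level is skew. We shall find in $\K_*$ a tower whose levels are all skew; it is the ladder that occurs in \cite[Lem.~8.2]{MW}.

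Write $a_k=e_k$ and $L_{k+1}=\{b_k,a_{k+1}\}$. The nontrivial classes of $R_T$ are the sets $\{a_k,b_k\}$. By (i) there is an $R_T$-pair $g,h$ on a rooted $Y\in\K_*$ whose root has \emph{value} $(a_m,b_m)$ for some $m$, where the value of $z$ is $(g(z),h(z))$. Put
\[
A_k=(a_k,a_k),\qquad B_k=(b_k,b_k),\qquad C_k=(a_k,b_k).
\]
Since $b_k\nleq a_{k+1}$, each point of value $C_k$ is below points of values $B_k$ and $C_{k+1}$, and each point of value $B_k$ is below one of value $B_{k+1}$. For $k>m$ the value $(b_k,a_k)$ does not occur, because it forms an antichain with $C_k$ and $B_{k-1}$. As $h$ is a p-morphism, it follows that $A_k$ occurs exactly when $k\geq m+2$, and that each point of value $A_k$ is below one of value $A_{k+1}$. So the values other than $C_m$ and $(\top,\top)$ are
\[
z_0,z_1,z_2,\ldots\;=\;B_m,\,C_{m+1},\,A_{m+2},\,B_{m+1},\,C_{m+2},\,A_{m+3},\ldots
\]
In the product order, $z_i<z_j$ if and only if $j\geq i+2$. Hence these values form a tower $Z$ whose levels $\{z_{2i},z_{2i+1}\}$ are all skew.

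Each point of value $z_i$ is below one of value $z_{i+3}$. It is also below every point of value $z_{i+2}$, as otherwise the two would form an antichain with a point of value $z_{i+1}$. Finally, it is below a point of value $(\top,\top)$. Therefore $(g,h)$ is an Esakia morphism onto $Z^\top$ from the clopen upset of points whose value is not $C_m$. So $Z^\top\in\K_*$, a contradiction.

(ii)$\Rightarrow$(iii). The towers $T$ with levels $\{j\}\times\{0,1\}$, $j<n$, such that $T+\one\in\K_*$ form a finitely branching tree under truncation. If (iii) fails, K\"onig's lemma gives an infinite tower $T$ with $T_n+\one\in\K_*$ for all $n$. Then $T^\top\in\K_*$.

(iii)$\Rightarrow$(i). Put $r=2n$. A finite rooted $P\in\K_*$ is a sum of nodes and of \emph{blocks}, that is, maximal runs of components with more than one point. By Lemma~\ref{L:onto}, each block $Q$ maps onto a tower $T$. The height of $T$ is at most $n$, for otherwise $\up Q$ would map onto $T_n+\one$. Each fibre of the map $Q\to T$ is a chain, because all its points are incomparable with those of another fibre. So $Q$ is $r$-layered. By Lemmas~\ref{L:size} and \ref{L:standard}(iv), $\K$ is locally finite.

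Let $X\in\K_*$ be rooted and $x\in X$. We claim that there are $s\in X\cup\{\infty\}$ and $u_1,\dots,u_r\in X$ such that, with $V_j=\up s\cup\up u_1\cup\dots\cup\up u_j$,
\begin{equation}\label{E:layers}
\begin{gathered}
s\text{ is a node or }\infty,\qquad x\leq s,\qquad x\in V_r,\\
V_j\sm V_{j-1}\text{ is a chain for }1\leq j\leq r.
\end{gathered}
\end{equation}
First let $X$ be finite. If $x$ is a node, take all these points equal to $x$. Otherwise let $s$ be the node immediately above the block of $x$, or $\infty$ if there is none. Let the $u_j$ be the least points of the nonempty layers of that block, repeating the last if necessary.

For general $X$, note that \eqref{E:layers} is preserved by surjective p-morphisms (with $\infty\mapsto\infty$). For each finite quotient $f$, the tuples whose images satisfy \eqref{E:layers} for $f(x)$ form a nonempty closed subset of the compact space $(X\sqcup\{\infty\})\times X^r$. These sets are downward directed, so they have a common member. It satisfies \eqref{E:layers} in $X$, since a violation involves finitely many points and would persist in a finite quotient, by Lemma~\ref{L:standard}(i). This proves the claim.

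Now suppose that $R$ is $\K$-epic on $X$ and is not the identity. Choose related points with $x\nleq x'$. By Lemma~\ref{L:rigid}(i), $x$ is not a node, so $x<s$ in \eqref{E:layers}. Let $j\geq1$ be least such that $V_j$ contains a glued point strictly below $s$. By Lemma~\ref{L:rigid}(iii), $V_j$ contains distinct related points $v,v'<s$. They lie in the chain $V_j\sm V_{j-1}$, say with $v<v'$. Any $w\geq v$ lies in that chain, lies in $\up s$, or is unglued. In each case $w$ is comparable with $v'$, contrary to Lemma~\ref{L:rigid}(i).
\end{proof}

\begin{Corollary}\label{C:two}
Among varieties of width at most two, the ES property is open and is inherited by subvarieties. It is decidable from a finite equational basis.
\end{Corollary}

\begin{proof}
The first two assertions are clear from (iii). For the third, code a finite tower by the word that records the incomparable pair, if any, between each two consecutive levels. Validity of an equation in $\Up(T+\one)$ is then effectively a monadic second-order property of this word. So the words of the towers validating a finite basis form an effectively given regular language \cite{Buc}. Condition (iii) says that this language is finite, which is decidable.
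\end{proof}

\section{Varieties of width three}

Fix a set $H$ of positive integers. Let $\mathcal W_H$ be the class of finite sums $P_1+\dots+P_k$, with $k\geq0$, of copies of $\one,\DD,\EE,\NN$ such that
\begin{enumerate}[\normalfont(a)]
\item if $P_i=\EE$ and $i<k$, then $P_{i+1}=\one$;
\item if $P_i=P_j=\NN$ with $i<j$, and no summand between them is $\one$, then $j-i\in H$.
\end{enumerate}
Let $\mathcal P_H$ be the class of finite posets $L+W$, where $W\in\mathcal W_H$ and $L$ is the disjoint union of a chain $C$ and an upset $S$ of $L$ that is a sum of copies of $\one$ and $\DD$. Both $C$ and $S$ may be empty. Note that $S+W$ is an upset of $L+W$ and belongs to $\mathcal W_H$.

Let $\VV_H\subseteq\LL_H$ be the varieties generated by the algebras $\Up(P)$ with $P\in\mathcal W_H$ and with $P\in\mathcal P_H$, respectively. They have width at most two and at most three.

\begin{Lemma}\label{L:LH}
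The varieties $\VV_H$ and $\LL_H$ are locally finite. Their finite rooted spaces are the rooted members of $\mathcal W_H$ and $\mathcal P_H$, respectively. The map $H\mapsto\LL_H$ is continuous.
\end{Lemma}

\begin{proof}
Both classes are closed under principal upsets. We check that they are closed under reductions. In a member of $\mathcal W_H$, a reduction either identifies two points of one summand or deletes a maximal point of a summand that is followed by $\one$. So it has one of the following effects:
\begin{itemize}
\item a copy of $\NN$ becomes $\one+\DD$ or $\DD+\one$, or becomes an $\EE$ followed by $\one$;
\item a copy of $\EE$ becomes $\DD$ or $\one+\one$;
\item a copy of $\DD$ becomes $\one$;
\item a copy of $\one$ that is followed by $\one$ disappears.
\end{itemize}
Each preserves (a). Suppose that two copies of $\NN$ in the new sum have no $\one$ between them. They were present before, with no $\one$ and hence no $\EE$ between them. The list shows that the stretch between them was not altered. So (b) is preserved.

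In a member $L+W$ of $\mathcal P_H$, a reduction is a reduction of $W$, the deletion of a point of $L$, or the identification of a $\beta$-pair in $L$. In the last case at least one point of the pair is in $S$, and we count the new point as a member of $S$. The required form is retained in all cases. By Lemma~\ref{L:standard}(ii), both classes are closed under p-morphic images.

Thus the $m$-generated subalgebras of the generating algebras are again generating algebras. By Lemma~\ref{L:size} with $r=4$, their posets have at most $b(m)$ points, where $b(m)$ does not depend on $H$. So the free $m$-generated algebra embeds into a finite product of generating algebras. This gives local finiteness and, by J\'onsson's lemma, the description of the finite rooted spaces. It also shows that the equations of $\LL_H$ in $m$ variables depend only on $H\cap[1,b(m)]$.
\end{proof}

\begin{Proposition}\label{P:LH}
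The variety $\LL_H$ lacks the ES property if and only if $H$ is a $\Delta$-set.
\end{Proposition}

\begin{proof}
Suppose that $Q\subseteq\omega$ is infinite and has its positive differences in $H$. Let $T=P_0+P_1+\cdots$, where $P_i=\NN$ for $i\in Q$ and $P_i=\DD$ otherwise. This tower has infinitely many skew levels. Moreover $T^\top\in(\VV_H)_*$, since every $P_0+\dots+P_k+\one$ is in $\mathcal W_H$. We show that $R_T$ is $\LL_H$-epic.

If not, there is an $R_T$-pair $g,h$ on a rooted $Y\in(\LL_H)_*$ that differs at the root. By Lemma~\ref{L:propagate}(i), the maps differ at a point $y_1$ such that the level of $g(y_1)$ is contained in $g[Y]$. A $g$-preimage $t$ of the other point of that level satisfies $t\parallel y_1$. Take a copy of $\NN$ above $g(t)$ and lift its points $a_1<b_2$ and $b_1$ along $g$. This gives $a,b,c\geq t$ with $a<b$, $c\parallel a$ and $c\parallel b$. Next choose $y_2$ at which $g$ and $h$ differ, with $g(y_2)$ above this copy of $\NN$. Then $y_2$ is below none of $a,b,c$. By Lemma~\ref{L:propagate}(ii), each of $y_1,y_2$ lies below a three-element antichain.

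By Lemmas~\ref{L:standard}(i) and \ref{L:LH}, this finite configuration embeds into some $L+W\in\mathcal P_H$, with $L=C\cup S$ as above. The upset $S+W$ has no three-element antichain, so $y_1,y_2\in C$. Since $t\parallel y_1$, we get $t\in S$, and so $a,b,c\in S+W$. As $y_2$ is below all of $W$, in fact $a,b,c\in S$. But a sum of antichains contains no copy of $\EE$. This contradiction shows that $\LL_H$ lacks the ES property.

Conversely, let $R$ be an $\LL_H$-epic partition, other than the identity, of a rooted space $X\in(\LL_H)_*$. We show that $H$ is a $\Delta$-set.

\smallskip
\textbf{Step 1.} \emph{We may assume that $X\in(\VV_H)_*$.}
Let $O=\{x:\up x\in(\VV_H)_*\}$. Then $X\sm O$ is a chain. Indeed, let $x,y\notin O$ be incomparable. By Lemma~\ref{L:standard}(i), in some finite quotient $L+W$ their images are incomparable and generate upsets that refute equations of $\VV_H$. Both images must then lie in the chain $C$, which is impossible.

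If no point of $O$ were glued, there would be related points $v<v'$ in $X\sm O$. Every point above $v$ would be in this chain or unglued, hence comparable with $v'$. This contradicts Lemma~\ref{L:rigid}(i). So some $x\in O$ is glued, and we replace $X$ by $\up x$.

\smallskip
Every finite subset of $X$ now embeds into a member of $\mathcal W_H$. It follows that each component of $X$ is a copy of $\one$, $\DD$, $\EE$ or $\NN$.

\smallskip
\textbf{Step 2.} \emph{Let $x$ be related to a point of a higher component $C'$. Then $C'$ is not a singleton, and it immediately succeeds the component of $x$.}
The first assertion is Lemma~\ref{L:rigid}(i). An intermediate component would lie in the class of $x$ by convexity. So it would not be a singleton either, and its two maximal points would contradict Lemma~\ref{L:rigid}(ii).

\smallskip
\textbf{Step 3.} \emph{If a component $C'$ contains a glued point, then some point of $C'$ is related to a point of a higher component.}
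Suppose not. By \eqref{E:back}, the restriction of $R$ is a correct partition of the finite poset $C'$. It contains no $\alpha$-pair or $\beta$-pair of $C'$, by Lemma~\ref{L:rigid}(i) and (ii). So it is the identity, by Lemma~\ref{L:standard}(ii). A glued point $x'\in C'$ is therefore related to a point $x$ of a lower component. By Step~2 there is $u\in C'$ with $u\parallel x'$. As $x<u$, the point $u$ is related to some $u'\geq x'$. Then $u'\neq u$, and $u'$ lies in $C'$ or higher. Both have been excluded.

\smallskip
\textbf{Step 4.} Steps~2 and 3 give an infinite sequence of consecutive components $C_0,C_1,\dots$, none a singleton, each with a point related to a point of the next. Fix a maximal point $z$ of $C_0$. A finite quotient of $\up z$ that is an order embedding on $\{z\}\cup C_1\cup\dots\cup C_{k+1}$ has the form $\one+C_1+\dots+C_k+P$, and it belongs to $\mathcal W_H$. By (a), no $C_i$ with $i\geq1$ is a copy of $\EE$. By (b), the set $\{i\geq1:C_i\cong\NN\}$ has all its positive differences in $H$. It remains to show that this set is infinite.

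Otherwise we may discard finitely many components and assume that every $C_i$ is a copy of $\DD$. Choose related points $x_0\in C_0$ and $y_0\in C_1$. Given related points $x_k\in C_k$ and $y_k\in C_{k+1}$, let $x_{k+1}$ be the other point of $C_{k+1}$. By \eqref{E:back}, Lemma~\ref{L:rigid}(ii) and Step~2, it is related to a point $y_{k+1}\in C_{k+2}$.

Extend the poset $\up x_0$ to a poset $Y$ by adding a chain $z_0<z_1<\cdots$. No old point is below a new one, and $z_k$ is below an old point $u$ if and only if $y_k\leq u$. Let $g,h\colon Y\to\up x_0$ fix the old points, with
\[
g(z_k)=x_k,\qquad h(z_k)=y_k .
\]
These are p-morphisms, because $\up x_k=\{x_l:l\geq k\}\cup\up y_k$ and $y_0<y_1<\cdots$. They are distinct and pointwise related. We contradict Lemma~\ref{L:kripke} by showing that the algebra described there is in $\LL_H$.

Any finitely many of its generators are preimages of upsets under $fg$ and $fh$, for a single finite quotient $f$ of $\up x_0$. Since $x_k<y_k<x_{k+2}$ and $x_k<x_{k+1}$, there are $n\geq1$ and $p$ with $f(x_k)=f(y_k)=p$ for all $k\geq n$. Put $W=\up p\in\mathcal W_H$, and let $L$ be the downset $\{x_k,y_k,z_k:k<n\}$ of $Y$. It consists of a chain together with the upset $\{x_0\}+C_1+\dots+C_{n-1}+\{y_{n-1}\}$ of $L$. So $L+W\in\mathcal P_H$.

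On the upset $Y\sm L$, the maps $fg$ and $fh$ agree and have image $W$. Let $F\colon Y\to L+W$ be this common map there, and the identity on $L$. Every point of $L$ is below $x_{n+1}$, and $F(x_{n+1})=p$. Hence $F$ is a surjective p-morphism, and both $fg$ and $fh$ factor through it. The given generators thus lie in a subalgebra of $\Up(Y)$ isomorphic to $\Up(L+W)\in\LL_H$, as required.
\end{proof}

\begin{Theorem}\label{T:three}
There is a locally finite variety $\LL$ of Heyting algebras of width three whose subvarieties with the ES property form a complete coanalytic set. In particular, the set of all varieties of Heyting algebras with the ES property is complete coanalytic, and is not Borel.
\end{Theorem}

\begin{proof}
Let $\LL=\LL_{\omega\sm\{0\}}$, which contains every $\LL_H$. By Lemmas~\ref{L:delta} and \ref{L:LH} and Proposition~\ref{P:LH}, the map $\Theta\mapsto\LL_{H_\Theta}$ continuously reduces well-foundedness of trees to the ES property. The former is complete coanalytic \cite{Kec}, and the latter is coanalytic by Lemma~\ref{L:upper}.
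\end{proof}

Heredity also breaks down in width three. The variety $\LL_\emptyset$ has the ES property, while its subvariety $\VV_\emptyset$ lacks it, by Theorem~\ref{T:two}.

\section{Equations for register machines}

The varieties $\LL_H$ restrict distances by infinitely many conditions. We now have a machine enforce the restriction.

Let $H$ be a decidable set of positive integers. Fix a register machine with $d\geq1$ registers which, started in state $\st{start}$ with contents $(m,0,\dots,0)$, reaches the state $\st{halt}$ if and only if $0<m\notin H$. A step changes the state and either increments a register, decrements a nonzero register, or finds that a register is zero. Add two new states, $\st{mark}$ and $\st{scan}$. A \emph{configuration} is a pair $(\st{mark},k)$ or a triple $(s,k,\bar m)$, where $s\neq\st{mark}$ is a state, $k\in\mathbb Z$ is the \emph{time}, and $\bar m\in\omega^d$. Consider these rules:
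\begin{enumerate}[\normalfont(R1)]
\item from $(\st{mark},k)$ infer $(\st{scan},k,\bar0)$;
\item from $(\st{scan},k+1,\bar m)$ infer $(\st{scan},k,\bar m+(1,0,\dots,0))$;
\item from $(\st{scan},k,\bar m)$ and $(\st{mark},k)$ infer $(\st{start},k,\bar m)$;
\item from $(s,k,\bar m)$ infer $(s',k,\bar m')$, if the machine passes from $(s,\bar m)$ to $(s',\bar m')$ in one step.
\end{enumerate}
For $Q\subseteq\mathbb Z$, a halting configuration can be derived from $\{(\st{mark},k):k\in Q\}$ if and only if some positive difference of $Q$ is outside $H$. The derivation needs only times between the two marks concerned.

A \emph{frame} is a poset $P$ in which every point is below a maximal point, together with a subalgebra of $\Up(P)$, whose members are called \emph{admissible}. Esakia spaces are frames. The \emph{colour} of a point is the number of maximal points above it, and $[c]$ is the set of points of colour $c$. Name the numbers $2,3,\dots,n-1$, in this order, by
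\[
o_1,\ \lambda_1,\ \dots,\ o_d,\ \lambda_d,\ \st{clock},\ \text{and then the states}.
\]
This defines $n$. Points of colour $n$ are \emph{low}, and points of smaller colour are \emph{high}. Put $\Lambda_0=[\st{clock}]$ and $\Lambda_i=[o_i]\cup[\lambda_i]$ for $1\leq i\leq d$.

Given $i\leq d$ and admissible sets $p,q$, define
\begin{equation}\label{E:scale}
\begin{gathered}
V_0=\Lambda_i\sm p,\qquad V_1=V_0\sm q,\\
V_{k+1}=V_k\cap\dn(V_{k-1}\sm V_k),\qquad G_k=\dn V_{k+4}.
\end{gathered}
\end{equation}
Each $V_k$ is a downset of $\Lambda_i$. We call the decreasing sequence $G=(G_k)_{k\in\omega}$ an \emph{$i$-scale}, or a \emph{clock scale} when $i=0$. For $i\geq1$, the \emph{zero scale} $Z^i$ is obtained by the same recursion from $V_0=\Lambda_i$ and $V_1=[\lambda_i]$.

Given a clock scale $G$ and $i$-scales $K^i$ for $1\leq i\leq d$, configurations of time $k\geq0$ are \emph{represented} by the sets
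\begin{align*}
[\st{mark},k]&=[\st{mark}]\cap(G_k\sm G_{k+1}),\\
[s,k,\bar m]&=[s]\cap(G_k\sm G_{k+1})\cap\textstyle\bigcap_{i=1}^d(K^i_{m_i}\sm K^i_{m_i+1}).
\end{align*}
We also put $\Hot(G)=\dn([\st{mark}]\cap G_0)\sm G_1$. Consider the following conditions on a frame, in which $w$ ranges over low points and $G$ over clock scales.
\begin{enumerate}
\item[(C0)] Every point has colour at most $n$.
\item[(C1)] If $x,y\geq w$, $x$ is low, $x\in G_1$ and $y\notin G_0$, then $x\leq y$.
\item[(C2)] The set $\Hot(G)\cap\up w$ has at most three points.
\item[(C3)] Take an instance of (R1)--(R4) in which all times and register contents are $0$ or $1$. If $\up w$ meets the sets representing the premises, then it meets the set representing the conclusion. Here the scales $K^i$ are arbitrary, except that $K^i=Z^i$ for all $i$ in (R1), and $K^i=Z^i$ in (R4) when the step finds register $i$ to be zero.
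\item[(C4)] The set $\up w$ does not meet $[\st{halt}]$.
\end{enumerate}

\begin{Lemma}\label{L:equations}
From the machine one can compute a finite basis of a variety $\K_H$ of Heyting algebras such that
\begin{enumerate}[\normalfont(i)]
\item the algebra of every frame satisfying \textup{(C0)--(C4)} is in $\K_H$;
\item every member of $(\K_H)_*$ satisfies \textup{(C0)--(C4)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
A \emph{set term} is built by Boolean operations and $\dn$ from variables ranging over admissible sets. Since $\dn(U\sm V)$ is the complement of $U\to V$, every set term can be rewritten, effectively and uniformly in the frame, as a finite union of differences $\varphi\sm\psi$ of Heyting terms. So the demand that a set term always be empty amounts to finitely many equations $\varphi\to\psi\approx1$. The trace of the value of a set term on $\up w$ depends only on the traces of its arguments.

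For variables $p_1,\dots,p_l$, the terms $M_j=p_j\sm\dn\bigcup_{i\neq j}p_i$ denote pairwise disjoint upsets. In an Esakia space, any $l$ distinct maximal points can be placed in $M_1,\dots,M_l$, respectively. So we express (C0) by $\dn M_1\cap\dots\cap\dn M_{n+1}=\emptyset$, with $l=n+1$.

Now take $l=n$, and let $\langle c\rangle$ be the term for the set of points lying in exactly $c$ of the sets $\dn M_j$. Assume (C0). If $w\in\langle n\rangle$, then $w$ is low and each $M_j$ contains exactly one maximal point above $w$. Consequently $\langle c\rangle$ and $[c]$ agree on $\up w$, for all $c$. Conversely, each low point of an Esakia space lies in $\langle n\rangle$ for suitable values of the $p_j$. We therefore write $\langle c\rangle$ for $[c]$ throughout, so that the members of scales become set terms. With fresh variables $r,r_1,\dots,r_4$, we express (C1) and (C2) by
\begin{gather*}
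\langle n\rangle\cap\dn(\langle n\rangle\cap G_1\cap r)\cap\dn\bigl((G_0\cup r)^{c}\bigr)=\emptyset,\\
\langle n\rangle\cap\bigcap_{j=1}^4\dn\Bigl((\Hot(G)\cap r_j)\sm\bigcup_{i<j}r_i\Bigr)=\emptyset .
\end{gather*}
The conditions imply these identities. In an Esakia space the converse follows from separation by clopen upsets; for (C2), list four distinct points so that $x_i\nleq x_j$ when $i<j$. Finally, (C4) is $\langle n\rangle\cap\dn\langle\st{halt}\rangle=\emptyset$, and (C3) is a finite list of inclusions of the form $\langle n\rangle\cap\dn t_1\cap\dn t_2\subseteq\dn t_3$.
\end{proof}

\begin{Lemma}\label{L:shift}
Let $X\in(\K_H)_*$ have a low root. For a clock scale $G$, put
\[
\tau(x)=\sup(\{-1\}\cup\{k:x\in G_k\})\in\{-1\}\cup\omega\cup\{\infty\}.
\]
\begin{enumerate}[\normalfont(i)]
\item If $x$ is low and $x\nleq y$, then $\tau(x)\leq\tau(y)+1$.
\item On $[\st{mark}]$, the function $\tau$ takes each value in $\omega$ at most three times. All positive differences of its values in $\omega$ belong to $H$.
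\end{enumerate}
\end{Lemma}

\begin{proof}
As the root is low, the sets $[c]$ are clopen, and hence so are the sets in \eqref{E:scale}. Replacing $p,q$ by the complements of $\dn V_1,\dn V_2$ shows that the shift $(G_{k+1})_{k\in\omega}$ of a scale is a scale. Also $Z^i$ is an $i$-scale, with $p=\emptyset$ and $q=X\sm\dn[\lambda_i]$.

Now (i) is (C1) for the shifts of $G$, and the first part of (ii) follows from (C2) for these shifts. Represent configurations by means of $G$ and the zero scales. Applying (C3) to shifts of these scales, we see that the configurations represented by nonempty sets are closed under all instances of (R1)--(R4) with nonnegative times. By (C4) none of them is halting. This gives the second part of (ii).
\end{proof}

\section{Finitely based varieties}

We first compute the scales on a \emph{ladder}. By this we mean a poset of points $r_j$, indexed by $\mathbb Z$ or by the integers $j\geq-4$, in which $r_j<r_l$ if and only if $j\geq l+2$. Put $J_a=\{r_j:j\geq a\}$.

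\begin{Lemma}\label{L:ladder}
Let $V_0\supseteq V_1$ be downsets of a ladder, and define $V_k$ by the recursion in \eqref{E:scale}. Either $V_4=\emptyset$, or there is $a$ with $V_{k+4}=J_{a+k}$ for all $k\in\omega$. If the indices start at $-4$, then $a\geq0$ in the second case. If $V_0=J_{b}$ and $V_1=J_{b+1}$, then $V_k=J_{b+k}$ for all $k$.
\end{Lemma}

\begin{proof}
The last assertion holds because $J_{b+1}\cap\dn r_b=J_{b+2}$. Suppose that $V_4\neq\emptyset$. Then the disjoint sets $F_k=V_{k-1}\sm V_k$ are nonempty for $k=1,2,3$. Since $F_{k+1}=V_k\sm\dn F_k$ and $V_k$ is a downset, each point of $F_k$ is incomparable with each point of $F_{k+1}$. Incomparable points have adjacent indices, and no point of $F_1$ is below one of $F_3$. Therefore $F_1=\{r_{b-1}\}$, $F_2=\{r_b\}$ and $F_3=\{r_{b+1}\}$ for some $b$. The downset $V_1$ contains $r_b$ and $r_{b+1}$, hence all of $J_b$. So $V_2=V_1\cap\dn r_{b-1}=J_{b+1}$ and $V_1=J_b$. Take $a=b+3$.
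\end{proof}

\begin{Proposition}\label{P:fails}
If $H$ is a $\Delta$-set, then $\K_H$ lacks the ES property.
\end{Proposition}

\begin{proof}
Choose an infinite set $Q$ of nonpositive integers whose positive differences are in $H$. Let $P$ be the poset with the following points and comparabilities.
\begin{itemize}
\item For $1\leq i\leq d$, a ladder $(r^i_j)_{j\geq-4}$. The point $r^i_{-4}$ has label $o_i$, and the others have label $\lambda_i$.
\item A ladder $(r_j)_{j\in\mathbb Z}$, with label $\st{clock}$. The point $r_j$ has time $j$.
\item The configurations derivable from $\{(\st{mark},k):k\in Q\}$, these marks included. They form an antichain and are labelled by their states. One of time $k$ is below $r_j$ for $j\leq k$. If it has contents $\bar m$, it is also below $r^i_j$ for $j\leq m_i$.
\item Points $x_k,y_k$ of time $k$ and label $n$, for $k\in\mathbb Z$. Both are below all $r^i_j$, below the clock points and configurations of time at most $k$, and below $x_j,y_j$ for $j\leq k-2$. Moreover $x_k<x_{k-1}$, $x_k<y_{k-1}$ and $y_k<y_{k-1}$.
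\item Maximal points $t_1,\dots,t_n$. A point with label $c$ is below $t_1,\dots,t_c$.
\end{itemize}
Labels do not increase upwards, so this is a partial order and each label is the colour of its point. Give the points $r^i_j$ and $t_j$ time $-\infty$. We regard $P$ as a frame in which all upsets are admissible.

By Lemma~\ref{L:ladder}, a clock scale either consists of empty sets or has an offset $a\in\mathbb Z$ such that $G_k$ is the set of points of time at least $a+k$. All offsets occur. Then (C1) holds because a low point of time $k$ is below all points of time at most $k-2$. For (C2), note that
\begin{equation}\label{E:hot}
\Hot(G)=\{(\st{mark},a),x_a,y_a\}\quad\text{if }a\in Q,
\end{equation}
and that $\Hot(G)$ is empty otherwise. Conditions (C0) and (C4) are clear.

For (C3), suppose that the sets representing the premises are nonempty. Then the scales involved have offsets $a\in\mathbb Z$ and $a_1,\dots,a_d\geq0$, where $a_i=0$ for a zero scale. The set $[s,k,\bar m]$ is $\{(s,k+a,\bar m+\bar a)\}\cap P$, and similarly for marks. Adding the offsets to the given instance produces another instance of the same rule, so its conclusion belongs to $P$. No rule increases time. Hence the conclusion is above every low point that is below the premises. We have shown that $\Up(P)\in\K_H$.

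Identifying $x_k$ with $y_k$ for all $k$ is a p-morphism. So the upsets that separate none of these pairs form a subalgebra $\A$ of $\Up(P)$. Let $\B$ be generated by $A$ and the upsets $\up x_k$. Then $\A$ is a proper subalgebra of $\B\in\K_H$. We show that it is epic.

Let $g,h\colon\B\to Y^*$ agree on $\A$, where $Y\in(\K_H)_*$. Extend them to Boolean homomorphisms on the field of sets generated by $B$. The extensions commute with $\dn$, because $\dn(U\sm V)$ is the complement of $U\to V$. This field contains $\{x_k\}$ and $\{y_k\}$, and $g,h$ agree on $\{x_k,y_k\}$. Since $\up x_k\sm\{x_k\}\in A$, it suffices to prove that $g\{x_k\}=h\{x_k\}$ for all $k$.

Say that a point of $Y$ has \emph{type} $(u,v)$ if it lies in $g\{u\}\cap h\{v\}$. If the desired equality fails, then by symmetry we may assume that some $w$ has type $(x_k,y_k)$. We have $x_k<x_{k-1},y_{k-1}$ and $y_k\nleq x_{k-1}$. So $w$ is below points of types $(x_{k-1},y_{k-1})$ and $(y_{k-1},y_{k-1})$. Choose $a\in Q$ with $a\leq k-2$. By induction, $w$ is below points of types $(x_a,y_a)$ and $(y_a,y_a)$. It is also below a point of $h\{x_a\}$ and a point of $g\{(\st{mark},a)\}$. These are four distinct points of $g(\Hot(G))$, for $G$ as in \eqref{E:hot}.

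The sets $[n]$ and $\Hot(G)$ are the values of the corresponding set terms at arguments from $A$. Indeed, take $p_j=\{t_j\}$, and let $p$ and $q$ be the sets of points of time less than $a-4$ and $a-3$. Since $g$ commutes with set terms and $w\in g([n])$, the identity expressing (C2) fails in $Y^*$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{P:holds}
If $\K_H$ lacks the ES property, then $H$ is a $\Delta$-set.
\end{Proposition}

\begin{proof}
Let $R$ be a $\K_H$-epic partition, other than the identity, of a rooted space $X\in(\K_H)_*$. Call $Y\subseteq R$ a \emph{bisimulation} if both projections $\pi_1,\pi_2\colon Y\to X$ are p-morphisms, where $Y$ has the product order. Upsets of bisimulations are bisimulations. Let $\B_Y$ be the subalgebra of $\Up(Y)$ generated by the preimages of clopen upsets under the projections. By Lemma~\ref{L:kripke},
\begin{equation}\label{E:notin}
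\B_Y\notin\K_H\text{ whenever }Y\text{ contains a pair of distinct points.}
\end{equation}

\textbf{Step 1.} \emph{No high point is glued.}
Maximal points are unglued, by Lemma~\ref{L:rigid}(iii). So related points have the same colour. In a bisimulation $Y$, the maximal points above $(x,x')$ are the pairs $(t,t)$ with $t$ maximal above $x$. Thus $Y$, with the algebra $\B_Y$, is a frame satisfying (C0), and the projections preserve colours. The related pairs of high points form a bisimulation, in which (C1)--(C4) hold vacuously. The assertion now follows from Lemma~\ref{L:equations} and \eqref{E:notin}.

In particular, the root of $X$ is low. Also, related points lie below the same high points. So the members of all scales, and all sets $\Hot(G)$, are unions of $R$-classes. Call a point of $X$ \emph{hot} if it lies in $\Hot(G)$ for some clock scale $G$.

\smallskip
\textbf{Step 2.} \emph{If $Y$ is a bisimulation and $\pi_2$ is injective on the pairs of hot points in $Y$, then $\B_Y\in\K_H$.}
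The high points of $Y$ form an upset on which $\pi_1=\pi_2$. Restriction to this upset is a homomorphism, so every member of $\B_Y$ agrees there with $\pi_2^{-1}[U]$ for some $U\in X^*$. The sets $\Lambda_i$ consist of high points. Therefore each scale of $Y$ is the preimage under $\pi_2$ of a scale of $X$, and the zero scales correspond. It follows that (C3) and (C4) pass from $X$ to $Y$. So does (C2), by the assumed injectivity.

For (C1), let $G$ be a clock scale of $X$. Suppose that $(x,x')$ is low, $x'\in G_1$, and $(y,y')\in Y$ has $y'\notin G_0$. Then also $x\in G_1$ and $y\notin G_0$. By (C1) in $X$, we get $x\leq y$ and $x'\leq y'$.

\smallskip
\textbf{Step 3.} \emph{A chain of hot points.}
Fix a glued point $x_*$. A \emph{move} leads from a low point $u$ to a low point $v$ such that $u\mathrel{R}v$ or $u\nleq v$. Let $S$ be the set of points reachable from $x_*$ by finitely many moves. It is a union of $R$-classes. The relation
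\[
R_S=(R\cap S^2)\cup\{(x,x):x\in X\}
\]
is a bisimulation. To see this, let $(u,u')\in R\cap S^2$ and $u\leq v$. If $v\in S$, apply \eqref{E:back}. If $v\notin S$, then $u'\leq v$. This follows from Step~1 when $v$ is high, and from the definition of $S$ when $v$ is low.

Let $x\in S$ be related to $x'\neq x$, and let $Y$ be the upset of $(x,x')$ in $R_S$. By \eqref{E:notin} and Step~2, $Y$ contains distinct pairs $(u,v)$ and $(u',v)$ of hot points. Then $u,u'\geq x$ are distinct related points of $S$. So there is a hot glued point of $S$ strictly above $x$. Iterating gives a chain $x_*<x_0<x_1<\cdots$ of hot points of $S$.

For each $i$, choose a clock scale $G^i$ with $x_i\in\Hot(G^i)$, and a point $m_i\geq x_i$ in $[\st{mark}]\cap G^i_0$. The interval $[x_i,m_i]$ is contained in $\Hot(G^i)$, and $m_i$ is high. So (C2) gives $x_{i+2}\nleq m_i$. Keeping only every second index, we may assume that
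\[
x_i\leq m_i\quad\text{and}\quad x_{i+1}\nleq m_i\qquad\text{for all }i.
\]

\textbf{Step 4.} \emph{Extracting the differences.}
Choose $\ell_i$ such that $x_{i+1}$ is reachable from $x_*$ in $\ell_i-1$ moves. For any clock scale, the function $\tau$ of Lemma~\ref{L:shift} reverses order and is constant on $R$-classes. By part (i) of that lemma,
\begin{equation}\label{E:bound}
\tau(m_i)\leq\tau(x_*)\leq\tau(m_i)+\ell_i .
\end{equation}
Here it is essential that $\ell_i$ does not depend on the scale.

Fix $l\geq3$, and let $\tau_l$ be the function belonging to $G^l$. Since $\tau_l(m_l)=0$, the value $\tau_l(x_*)$ is finite by \eqref{E:bound}. We have $x_{l-2}\in G^l_1$, for otherwise $\Hot(G^l)$ would contain $x_{l-2},x_{l-1},x_l$ and $m_l$. So for $i\leq l-3$ we get $\tau_l(x_{i+1})\geq1$, and then $\tau_l(m_i)\geq0$ by Lemma~\ref{L:shift}(i). Consider the finite sequence
\[
e_i=\tau_l(x_*)-\tau_l(m_i)\qquad(i\leq l-3).
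\]
By \eqref{E:bound} and Lemma~\ref{L:shift}(ii), it satisfies $0\leq e_i\leq\ell_i$, takes no value more than three times, and has all its positive differences in $H$.

The finite sequences with these three properties form a finitely branching tree. It is infinite, as $l$ was arbitrary. By K\"onig's lemma it has an infinite branch. The values along this branch form an infinite subset of $\omega$ whose positive differences lie in $H$.
\end{proof}

\begin{Theorem}\label{T:fb}
The problem of whether a finite set of equations defines a variety of Heyting algebras with the ES property is $\Pi^1_1$-complete under many-one reductions. Equivalently, the infinite Beth property is $\Pi^1_1$-complete for finitely axiomatized intermediate logics.
\end{Theorem}

\begin{proof}
The problem is $\Pi^1_1$ by Lemma~\ref{L:upper}. Let $I\subseteq\omega$ be any $\Pi^1_1$ set. By Kleene's normal form \cite{Rog}, there is a uniformly computable sequence of trees $\Theta_e$ such that $e\in I$ if and only if $\Theta_e$ is well-founded. From $e$ we can compute a register machine for $H=H_{\Theta_e}$, and then a finite basis of $\K_H$. By Lemma~\ref{L:delta} and Propositions~\ref{P:fails} and \ref{P:holds}, this variety has the ES property if and only if $e\in I$. The logical formulation follows from \cite{BH}.
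\end{proof}

\begin{Corollary}
Let $\mathrm T$ be an extension of $\mathrm{ZFC}$ by a hyperarithmetical set of axioms, for instance by all true sentences of first-order arithmetic. If $\mathrm T$ proves no false $\Pi^1_1$ sentence, then some finitely axiomatized intermediate logic has the infinite Beth property although $\mathrm T$ does not prove this.
\end{Corollary}

\begin{proof}
Otherwise the $\Pi^1_1$-complete set of Theorem~\ref{T:fb} would reduce to the set of theorems of $\mathrm T$, which is hyperarithmetical.
\end{proof}

The two hardness theorems use different varieties. Those of Theorem~\ref{T:three} are locally finite and have bounded width, but are not claimed to be finitely based. Those of Theorem~\ref{T:fb} are finitely based, but contain every Heyting algebra satisfying $\neg x\vee\neg\neg x\approx1$. We leave open whether $\Pi^1_1$-hardness persists for finitely based varieties that are also locally finite or of bounded width.

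\end{document}
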